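\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}

\begin{document}
\title{Short Proofs of Identifiability and Consistency for the Hub Model and Its Variant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hub model is a Bernoulli mixture used to infer a latent network from observed groups of individuals. Zhao, Bickel and Weko (2020) showed that its parameters are identifiable and that the maximum profile likelihood estimator is consistent. By separate and longer arguments they extended both results to a model with a \textit{null component}, in which a group may have no hub. This paper gives one short proof of each result, valid for both models. Identifiability follows by writing each entry of the network as a ratio of two moments. Consistency follows from a union bound on likelihood ratios and a counting argument, with no population likelihood and no concentration inequality for log-likelihoods. The proof yields finite-sample error bounds and requires weaker growth conditions than the original theorems.
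\end{abstract}

\section{INTRODUCTION}

In many studies of social behavior the network of interest is never observed. What is recorded is a list of groups, that is, sets of individuals who were seen together. The \textit{hub model} of \cite{ZW19} connects such data to a network by supposing that one member of each group, its hub, recruited the others. Because the hubs are not recorded, the data follow a mixture of Bernoulli products.

\cite{ZBW20}, hereafter ZBW, developed the theory of two versions of this model. In the \textit{asymmetric hub model} every group has a hub, whereas the \textit{hub model with a null component} also admits hubless groups. For each version they proved that the parameters are identifiable and that maximum profile likelihood consistently recovers the hubs and the network, even when the number of possible hubs grows. An expanded version of their paper appeared as \cite{He24}. Our theorem numbers and detailed comparisons refer only to the text of April 2020.

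ZBW prove consistency by the scheme of \cite{BC09} and \cite{CWA12}. They first show that the profile log-likelihood is uniformly close to a population version. This takes a decomposition into two terms, a heterogeneous Chernoff bound for one, and the Bernstein-type inequality of \cite{Zhao19} for the other, which contains unbounded logarithms. They then show that the population version has a well-separated maximum. With the null component, this second step takes three successive estimates for different kinds of labeling error.

The aim of this paper is to prove the same results more simply. For consistency, we note that the fitted matrix of means takes finitely many values, and that a value far from the truth rarely has a higher likelihood than the truth. Hence the means of most groups are fitted accurately, and a count shows that most of these groups are labeled correctly. The only results we quote are the standard tail bounds for a binomial variable. For identifiability, we use a product of centered coordinates that cancels all mixture components but one. This replaces the linear and quadratic systems solved by ZBW.

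The tools have been used before in related problems. Bounding a likelihood ratio by the Hellinger affinity is classical \citep{LeCam73,BarronCover91,WongShen95}, and \cite{JT21} use the Hellinger distance in Bayesian community detection. \cite{GLMZ16} bound the error of a fitted block-constant matrix for least squares. The count of possible fitted values is taken from \cite{CWA12} and ZBW. Discarding the observations whose error exceeds half the distance between classes is standard in spectral clustering \citep{RCY11,LR15}. The observation that groups containing a single possible hub prevent label swapping is due to ZBW. Subtracting constants from binary responses in order to cancel latent classes is the technique of \cite{Xu17}. Our contribution is the choice of moments in Theorem~\ref{thm:iden}, the count in Lemma~\ref{lem:count}, and the resulting joint treatment of the two models.

Section~\ref{sec:model} sets up both models and then presents identifiability and consistency in turn. Section~\ref{sec:summary} contains a short discussion. The consistency proofs are in the Appendix.

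\section{THE HUB MODEL WITH AND WITHOUT THE NULL COMPONENT}\label{sec:model}

\subsection{Model setup}

Let $V=\{1,\dots,n\}$ be the node set and $V_L=\{1,\dots,n_L\}$ the known set of possible hubs. Nodes in $V_L$ are \textit{leaders} and the others are \textit{followers}. The set of \textit{labels} is
\[
\LL=\begin{cases} V_L & \text{in the asymmetric hub model,}\\ \{0\}\cup V_L & \text{in the hub model with a null component,}\end{cases}
\]
where $0$ marks a hubless group. We write $K=|\LL|$ and assume $K\ge2$, since with a single label the hubs are known.

We observe $T$ independent groups $G^{(1)},\dots,G^{(T)}\in\{0,1\}^n$, where $G_j^{(t)}=1$ means that node $j$ belongs to group $t$. A group is generated in two steps:
\begin{enumerate}[label=(\roman*)]
\item an unobserved label $z_*^{(t)}\in\LL$ is drawn with $\PP(z_*^{(t)}=i)=\rho_i$;
\item given $z_*^{(t)}=i$, the coordinates $G_j^{(t)}$ are independent Bernoulli variables with means $A_{ij}$.
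\end{enumerate}
The parameter space $\mathcal P$ consists of the pairs $(\rho,A)$ in which $\rho$ is a probability vector and $A\in[0,1]^{\LL\times V}$ has $A_{ii}=1$ for every leader $i$. Thus a hub always belongs to its own group. We write $A_i$ for row $i$ of $A$.

\subsection{Identifiability under both models}

The pair $(\rho,A)$ is \textit{identifiable} if no other pair in $\mathcal P$ gives the same distribution to a single group $G$. No permutation of labels is allowed. We say that node $k$ \textit{separates} labels $i$ and $l$ if $A_{ik}\ne A_{lk}$.

\begin{thm}\label{thm:iden}
In either model, $(\rho,A)$ is identifiable if
\begin{enumerate}[label=(\roman*)]
\item $\rho_i>0$ for every label $i$;
\item $A_{ij}<1$ for every label $i$ and every leader $j\neq i$;
\item any two distinct leaders are separated by some follower;
\item when $0\in\LL$, each leader is separated from $0$ by at least two followers.
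\end{enumerate}
\end{thm}

This contains Theorems 1 and 6 of ZBW, who also impose (ii) for followers $j$. The conditions concern only the true parameters, and the competing pair may be any point of $\mathcal P$.

\begin{proof}[Proof of Theorem \ref{thm:iden}]
Fix a label $i$ and a node $j\ne i$. For each label $l\ne i$ we choose a node $k_l$ separating $l$ from $i$, so that the $k_l$ are distinct and differ from $j$.
\begin{enumerate}[label=(\alph*)]
\item If $l$ is a leader other than $j$, take $k_l=l$, using (ii).
\item If $l=j$, take a follower, using (iii) or (iv).
\item If $l=0$, take a follower, using (iv). Only one follower has to be avoided, namely $j$ if $j$ is a follower and $k_j$ otherwise.
\end{enumerate}
Put $F=\prod_{l\ne i}(G_{k_l}-A_{l,k_l})$. Given the label of $G$, the factors of $F$ and the coordinate $G_j$ are independent. Unless that label is $i$, one factor of $F$ has mean zero. Therefore
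\begin{equation}\label{eq:moment}
\EE F=\rho_i\prod_{l\ne i}(A_{i,k_l}-A_{l,k_l})\neq0,
\qquad \EE[FG_j]=A_{ij}\,\EE F .
\end{equation}

Let $(\tilde\rho,\tilde A)\in\mathcal P$ give the same distribution. If $\tilde A$ agrees with $A$ at the entries $(l,k_l)$, the same computation with the same $F$ gives $\EE[FG_j]=\tilde A_{ij}\,\EE F$, and so $\tilde A_{ij}=A_{ij}$. The entries in (a) always agree, since they equal 1.

Apply this first with $i=0$ and $j$ a follower (if $0\in\LL$), where only (a) occurs. Apply it next with $i$ a leader and $j$ a follower, where only (a) and (c) occur. All follower columns now agree, so it applies to every leader column $j$ as well. Hence $\tilde A=A$, and the first identity in \eqref{eq:moment} gives $\tilde\rho=\rho$.
\end{proof}

\subsection{Consistency of the maximum profile likelihood estimator for both models}

Let $(\hat z,\hat A)$ be any maximizer of the likelihood
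\[
\prod_{t=1}^T\prod_{j=1}^n B_{z^{(t)},j}^{\,G_j^{(t)}}\bigl(1-B_{z^{(t)},j}\bigr)^{1-G_j^{(t)}}
\]
over $z\in\LL^T$ and over $B\in[0,1]^{\LL\times V}$ with $B_{ii}=1$ for all leaders $i$, where $0^0=1$. Maximizing over $B$ first shows that this is the maximum profile likelihood estimator of ZBW. The maximum is almost surely positive, because $(z_*,A)$ is a candidate. Hence $\hat z$ is \textit{feasible}: a leader is assigned only to groups that contain it. Moreover,
\begin{equation}\label{eq:Ahat}
t_i\hat A_{ij}=\sum_t G_j^{(t)}1(\hat z^{(t)}=i),\qquad\text{where } t_i=\sum_t1(\hat z^{(t)}=i).
\end{equation}
Rows with $t_i=0$ do not affect the likelihood. We wish to bound the number of mislabeled groups,
\[
T_e=\sum_t1(\hat z^{(t)}\ne z_*^{(t)}),
\]
again with no permutation of labels.

We begin with the class sizes. Call a group \textit{pure} if it contains no leader other than its true hub. In particular, a pure hubless group contains no leader. A group is pure and has true label $i$ with probability
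\[
w_i=\rho_i\prod_{j\in V_L\setminus\{i\}}(1-A_{ij}).
\]
Assume that all $w_i$ are positive, and put $\kappa=\max_i\rho_i/\min_iw_i\ge1$. Let $t_{i*}$ be the number of groups with true label $i$ and let $m_i$ be the number of pure groups among them. Put $M=\max_it_{i*}$ and $m=\min_im_i$.

\begin{lemma}\label{lem:size}
With probability at least $1-2Ke^{-T/(8\kappa K)}$, we have $m\ge T/(2\kappa K)$ and $M\le4\kappa m$.
\end{lemma}

Next we measure the quality of the fit. For $a,b\in[0,1]^n$, let
\begin{align*}
h^2(a,b)&=\frac12\sum_j\Bigl\{\bigl(\sqrt{a_j}-\sqrt{b_j}\bigr)^2+\bigl(\sqrt{1-a_j}-\sqrt{1-b_j}\bigr)^2\Bigr\}\\
&=\sum_j\Bigl\{1-\sqrt{a_jb_j}-\sqrt{(1-a_j)(1-b_j)}\Bigr\}
\end{align*}
be the sum of the squared Hellinger distances between the coordinates. The first expression shows that $h$ is a metric, and the second that $h^2\le n$. Let $P$ and $\hat P$ be the $T\times n$ matrices of true and fitted means, with rows $P^{(t)}=A_{z_*^{(t)}}$ and $\hat P^{(t)}=\hat A_{\hat z^{(t)}}$. For $Q\in[0,1]^{T\times n}$, put $H(Q)=\sum_th^2(P^{(t)},Q^{(t)})$.

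\begin{lemma}\label{lem:fit}
Let $N=K^T(T+1)^{Kn}$. With probability at least $1-1/N$, we have $H(\hat P)\le2\log N$.
\end{lemma}

This lemma needs no condition on the parameters. In particular, entries of $A$ may be equal or close to 0 or 1.

The last lemma is deterministic and turns an accurate fit into accurate labels. Assume that the rows of $A$ are distinct, and put $\Delta=\min_{i\ne l}h^2(A_i,A_l)$.

\begin{lemma}\label{lem:count}
If $\hat z$ is feasible and $m\ge1$, then
\[
T_e\le\Bigl(1+\frac{2M}{m}\Bigr)\frac{4H(\hat P)}{\Delta}.
\]
\end{lemma}

Together the three lemmas bound the error of the labels, and hence that of the network.

\begin{thm}\label{thm:finite}
In either model, suppose that $\kappa<\infty$ and $\Delta>0$, and put
\[
\varepsilon=\frac{\log K}{\Delta}+\frac{Kn\log(T+1)}{T\Delta},\qquad
\alpha=K^{-T}+2Ke^{-T/(8\kappa K)}.
\]
Then for every $x>0$,
\begin{align}
\PP\bigl(T_e/T>72\kappa\varepsilon\bigr)&\le\alpha,\label{eq:label}\\
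\PP\Bigl(\max_{i,j}|\hat A_{ij}-A_{ij}|>144\kappa^2K\varepsilon+x\Bigr)&\le\alpha+2Kn\,e^{-Tx^2/(\kappa K)}.\label{eq:param}
\end{align}
If $T\to\infty$, $\varepsilon\to0$ and $\kappa$ stays bounded, then $\alpha\to0$.
\end{thm}

We now specialize to the setting of ZBW. The positive numbers $d$ and $v$ may tend to zero, while $c_{\min}$, $c_{\max}$ and $c_0$ are positive constants.

\begin{thm}\label{thm:main}
In either model, let $n,T\to\infty$ and assume that
\begin{enumerate}[label=(\roman*)]
\item $c_{\min}/n_L\le\rho_i\le c_{\max}/n_L$ for every label $i$;
\item each leader $i$ has a set $V_i\subset V$ with $|V_i|\ge vn/n_L$ such that $A_{ij}-A_{lj}\ge d$ for all $j\in V_i$ and all labels $l\ne i$;
\item the number $\beta=\max\{A_{ij}:i\in\LL,\ j\in V_L,\ j\ne i\}$ satisfies either $\beta\le c_0/n_L$ with $n_L\to\infty$, or $\beta\le1-c_0$ with $n_L$ fixed.
\end{enumerate}
Put
\[
r=\frac{n_L\log K}{d^2vn}+\frac{n_L^2\log T}{d^2vT}.
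\]
If $r\to0$, then $T_e/T=O_p(r)=o_p(1)$. If $n_Lr\to0$ and $(n_L\log n)/T\to0$, then also
\[
\max_{i\in\LL,\,j\in V}|\hat A_{ij}-A_{ij}|=o_p(1).
\]
\end{thm}

Theorem~\ref{thm:main} contains every label and parameter consistency statement of ZBW. Conditions (i)--(iii) are theirs, as is $(n_L\log n)/T\to0$ for parameter estimation. For growing $n_L$, their remaining assumptions include
\[
\frac{n_L^{a}\log T}{d^2vT}\to0,\qquad\frac{n_L^{b}\log n_L}{d^4v^2n}\to0,
\]
with the exponents listed below. The sets $V_i$ are disjoint by (ii), so $v\le1$ and $d^4v^2\le d^2v$. Hence in each row these assumptions imply the condition in the last column.

\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
Result of ZBW & Conclusion & $(a,b)$ & Needed here\\
\hline
Theorem 4 (asymmetric) & $T_e/T=o_p(1)$ & $(2,2)$ & $r\to0$\\
Proposition 1 (asymmetric) & $n_LT_e/T=o_p(1)$ & $(3,4)$ & $n_Lr\to0$\\
Theorem 5 (asymmetric) & $\hat A$ consistent & $(3,4)$ & $n_Lr\to0$\\
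Theorem 9 (null component) & $T_e/T=o_p(1)$ & $(5,8)$ & $r\to0$\\
Theorem 10 (null component) & $\hat A$ consistent & $(5,8)$ & $n_Lr\to0$\\
\hline
\end{tabular}
\end{center}

For fixed $n_L$ (their Theorems $4'$, $4''$, $5'$, $9'$ and $10'$), the hypotheses give $(\log T)/(d^2vT)\to0$ and $d^4v^2n\to\infty$. These again imply $n_Lr\to0$.

\section{SUMMARY AND DISCUSSION}\label{sec:summary}

We have proved the identifiability and consistency theorems of ZBW by arguments that cover both hub models at once. The null component adds only case (c) to the proof of Theorem~\ref{thm:iden} and one exceptional label to the proof of Lemma~\ref{lem:count}. It therefore requires no stronger growth conditions. The intermediate results of ZBW on the population likelihood and on groups misclassified as hubless (their Lemma 2 and Theorems 2, 3, 7 and 8) are not needed.

The shorter route also loses less. For fixed $n_L$, for example, the condition $d^4v^2n\to\infty$ becomes $d^2vn\to\infty$. The reason is that Lemma~\ref{lem:fit} compares two likelihoods directly, so the fluctuation they share never has to be bounded.

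We do not claim that the rate $r$ is optimal. As in ZBW, the hub set is known and the estimator is a global maximizer. Selection of the hub set and convergence of the hard EM algorithm are outside the scope of this paper.

\section*{Appendix}

We use the following bounds of Chernoff and Hoeffding \citep[Chapter 4]{MU17}. If $X$ is binomial with $s$ trials and mean $\mu$, then for $x>0$,
\begin{equation}\label{eq:tails}
\PP(X\le\mu/2)\le e^{-\mu/8},\quad
\PP(X\ge2\mu)\le e^{-\mu/3},\quad
\PP(|X-\mu|\ge sx)\le2e^{-2sx^2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:size}]
Let $w=\min_iw_i$. Since $\max_i\rho_i\ge1/K$, we have $w\ge1/(\kappa K)$. The $2K$ variables $m_i$ and $t_{i*}$ are binomial with means in $[Tw,\kappa Tw]$. By \eqref{eq:tails}, $m\ge Tw/2$ and $M\le2\kappa Tw$ except with probability at most $2Ke^{-Tw/8}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fit}]
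There are $K^T$ choices of $\hat z$. For each of them, \eqref{eq:Ahat} leaves at most $T+1$ values for each entry $\hat A_{ij}$ with $t_i>0$. So $\hat P$ lies in a nonrandom set $\mathcal Q$ of at most $N$ matrices.

Let $p_Q$ be the probability mass function of a matrix of independent Bernoulli variables with means $Q$. Given $z_*$, the data matrix $\boldsymbol G$ has mass function $p_P$. For a fixed $Q$,
\begin{align*}
\PP\bigl(p_Q(\boldsymbol G)\ge p_P(\boldsymbol G)\mid z_*\bigr)
&=\sum_{g:\,p_Q(g)\ge p_P(g)}p_P(g)\ \le\ \sum_g\sqrt{p_P(g)p_Q(g)}\\
&=\prod_{t,j}\Bigl\{\sqrt{P^{(t)}_jQ^{(t)}_j}+\sqrt{(1-P^{(t)}_j)(1-Q^{(t)}_j)}\Bigr\}\ \le\ e^{-H(Q)},
\end{align*}
where the last step applies $u\le e^{-(1-u)}$ to each factor. By the definition of the estimator, $p_{\hat P}(\boldsymbol G)\ge p_P(\boldsymbol G)$. Summing over those $Q\in\mathcal Q$ with $H(Q)>2\log N$ gives
\[
\PP\bigl(H(\hat P)>2\log N\mid z_*\bigr)\le N\cdot N^{-2}=1/N.\qedhere
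\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
Call group $t$ \textit{good} if $h(P^{(t)},\hat P^{(t)})<\sqrt\Delta/2$, and \textit{bad} otherwise. The number $b$ of bad groups is at most $4H(\hat P)/\Delta$.

If two good groups have the same estimated label, their true means are at distance less than $\sqrt\Delta$ by the triangle inequality, so they have the same true label. Hence there is a map $\sigma$, defined on the estimated labels of good groups, such that $z_*^{(t)}=\sigma(\hat z^{(t)})$ for every good $t$. Let $W$ be the set of $i$ in its domain with $\sigma(i)\ne i$. A mislabeled good group has its estimated label in $W$, and so its true label in $\sigma(W)$. Thus
\[
T_e\le b+M|W|.
\]

Let $S$ be the set of labels $i$ such that all pure groups with true label $i$ are bad. Then $|S|\le b/m$. If $i\notin S$, some pure group with true label $i$ is good, and by feasibility its estimated label is $i$ or $0$. Therefore
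\begin{equation}\label{eq:anchor}
i\notin S\quad\Longrightarrow\quad\sigma(i)=i\ \text{ or }\ \sigma(0)=i.
\end{equation}
In the asymmetric model the second alternative cannot occur, so $W\subset S$. If $0\in\LL\setminus S$, then \eqref{eq:anchor} with $i=0$ gives $\sigma(0)=0$, and again $W\subset S$. If $0\in S$, then $|S|\ge1$ and the only possible element of $W\setminus S$ is $\sigma(0)$. In every case $|W|\le2|S|\le2b/m$, so $T_e\le(1+2M/m)\,b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
The conclusions of Lemmas \ref{lem:size} and \ref{lem:fit} hold together on an event $\mathcal E$ of probability at least $1-\alpha$. Since $\log N=T\Delta\varepsilon$, Lemma~\ref{lem:count} gives $T_e\le8(1+8\kappa)T\varepsilon\le72\kappa T\varepsilon$ on $\mathcal E$. This proves \eqref{eq:label}.

Let $A^*_{ij}$ be the average of $G_j^{(t)}$ over the groups with true label $i$. By \eqref{eq:Ahat},
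\[
t_{i*}\,|A^*_{ij}-\hat A_{ij}|
=\Bigl|\sum_t\bigl\{1(z_*^{(t)}=i)-1(\hat z^{(t)}=i)\bigr\}\bigl(G_j^{(t)}-\hat A_{ij}\bigr)\Bigr|\le T_e.
\]
On $\mathcal E$ we have $\min_it_{i*}\ge T/(2\kappa K)$, and hence $|A^*_{ij}-\hat A_{ij}|\le144\kappa^2K\varepsilon$. Conditionally on any $z_*$ with $\min_it_{i*}\ge T/(2\kappa K)$, the last bound in \eqref{eq:tails} shows that $|A^*_{ij}-A_{ij}|\ge x$ has probability at most $2e^{-Tx^2/(\kappa K)}$. A union bound over the $Kn$ entries proves \eqref{eq:param}.

Finally, $\Delta\le n$ implies $T/K\ge\varepsilon^{-1}\log(T+1)$. Under the stated limits, eventually $K\le T$ and
\[
\alpha\le2^{-T}+2T(T+1)^{-1/(8\kappa\varepsilon)}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (i), $\kappa\le(c_{\max}/c_{\min})(1-\beta)^{-n_L}$, which stays bounded by (iii). Since $|\sqrt u-\sqrt{u'}|\ge|u-u'|/2$ on $[0,1]$, we have $h^2(a,b)\ge\frac14\sum_j(a_j-b_j)^2$. Of any two distinct labels at least one is a leader, so (ii) gives $\Delta\ge d^2vn/(4n_L)$. As $K\le2n_L$, it follows that $\varepsilon=O(r)$, and \eqref{eq:label} gives the first assertion.

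Under the hypotheses of the second assertion, $K\varepsilon\to0$ and $\log(2Kn)=O(\log n)=o(T/K)$. The assertion therefore follows from \eqref{eq:param} with an arbitrary fixed $x>0$.
\end{proof}

\end{document}
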